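# Division algebraic symmetry breaking from a single complex structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Furey and Hughes broke $Spin(10)$ using a prescribed sequence of complex structures on $\mathbb R\otimes\mathbb C\otimes\mathbb H\otimes\mathbb O$, and were left with an extra $B-L$ symmetry. Treating the complex structure as a dynamical variable yields three stronger results.

(1) One complex structure suffices. Its symmetry is exactly the standard model gauge group, times the unavoidable $\pm1$. No collection of complex-linear structures can achieve this.

(2) This structure need not be prescribed. On an explicit open region of couplings, it is the ground state, unique up to gauge transformations, of the general invariant quadratic energy. Neighbouring phases have Georgi-Glashow and Left-Right symmetry.

(3) Complex structures specify Higgs fields and vacua. The cascade $Spin(10)\mapsto$ Pati-Salam $\mapsto$ Left-Right $\mapsto$ standard model $\mapsto$ colour and electromagnetism occurs, without residual $B-L$, at the global minima of a family of renormalizable potentials.

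## 1. What chooses a complex structure?

One generation of fermions fills the algebra $\mathbb A:=\mathbb R\otimes\mathbb C\otimes\mathbb H\otimes\mathbb O$, [2]. In [1], Furey and Hughes showed that complex structures drawn from its factors lead from $Spin(10)$ through a chain of familiar particle models. Their chain retains $B-L$, and one of its steps is applied by hand to only half of the fermions. They closed by asking whether complex structures can specify Higgs fields and vacua.

Several authors have gone further on the algebraic side. In [3], Furey removes $B-L$ and addresses chirality through an additional constraint, which equates the spinor and multivector actions of $so(10)$. This is related to the description of the standard model group as an intersection by Baez and Huerta, [4], and to proposals that fix the sterile neutrino, [5].

Krasnov obtained the standard model group from one complex structure inside $Spin(9)$, whose real spinor does not hold a full generation, [6]. Inside $Spin(10)$, Boyle obtained the Left-Right group from one complex structure, [7].

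Closest to the present article is Krasnov's theorem, [8], that the standard model group fixes one pure spinor together with the line through a second, suitably aligned one. We use this characterization in Section 2.5. Krasnov also proposes field theories with spinor Higgs fields. Expectation values in the $\mathbf{16}$ alone cannot have the standard model as their stabilizer in $Spin(10)$, however, because its only singlet is fixed by all of $SU(5)$.

More recent characterizations start from Jordan subalgebras, [9], from Jordan triples, [10], or from nested division algebras, [11].

In this article the structure to be preserved is an output. We allow every rotation-invariant orthogonal complex structure on $\mathbb A$, write down the general invariant quadratic energy, and minimize it exactly. The energy singles out no imaginary unit, no $6+4$ splitting and neither $su(2)$. Higgs representations capable of breaking $Spin(10)$ have of course long been known, [12]. What is new, to our knowledge, is the single complex structure, its selection as a ground state, and the resulting answer to the question of [1].

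## 2. One complex structure per model

### 2.1. Overview

We follow the conventions of [1], [2]. The quaternionic units obey $\epsilon_1\epsilon_2=\epsilon_3$, and the octonionic units obey $e_je_{j+1}=e_{j+3}$, with indices modulo 7. Left and right multiplication are written $L$ and $R$, and $L_{e_1}\cdots L_{e_6}=L_{e_7}$. Rotations are generated by $R_{\epsilon_m}$, and boosts by $iR_{\epsilon_m}$. The hermitian product $(\,,)$ makes the $\epsilon_\mu e_\nu$ orthonormal and is antilinear in its first slot. Its real part makes $\mathbb A$ a Euclidean $\mathbb R^{64}$.

Let $*$ denote complex conjugation, and define

$$\Gamma_j:=iL_{e_j}*\quad(j=1,\dots,7),\qquad \Gamma_{7+m}:=L_{\epsilon_m}*\quad(m=1,2,3).\tag{1}$$

These ten orthogonal maps anticommute and square to $-1$. Their bivectors are $L_{e_j}L_{e_k}$, $L_{\epsilon_m}L_{\epsilon_n}$ and $iL_{e_j}L_{\epsilon_m}$, which span the $spin(10)$ of [1]. Their volume element is $\Gamma_1\cdots\Gamma_{10}=i$.

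The $\Gamma_I$ commute with rotations. The real-linear maps that do so form $M_{16}(\mathbb H)$, which has the same dimension as the simple algebra $Cl(0,10)$. Hence the $\Gamma_I$ generate all such maps. Even elements are complex-linear, and odd elements are antilinear. We use the norm $|A|^2=\mathrm{tr}_{\mathbb R}(A^TA)/64$, for which Clifford monomials are orthonormal.

The skew elements have grades $1,2,5,6,9,10$:

$$sp(16)=\mathbf{10}\oplus\mathbf{45}\oplus\mathbf{252}\oplus\mathbf{210}\oplus\mathbf{10}\oplus\mathbf 1.\tag{2}$$

Here $\mathbf{252}$ is the complex $\mathbf{126}$, viewed as an irreducible real representation. Our configuration space is

$$\mathcal J:=\{J\in sp(16):J^2=-1\}\simeq Sp(16)/U(16).\tag{3}$$

By the *symmetry* of $J$ we mean the subgroup of $Spin(10)$ commuting with it. This always contains $\mathbb Z_2=\{\pm1\}$, the matter parity familiar from models with a $\mathbf{126}$, [13].

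### 2.2. Why $B-L$ lingers

Fix a spin state by setting $S:=\{\xi\in\mathbb A:\xi\epsilon_3=i\xi\}$. Then $\mathbb A=S\oplus S\epsilon_1$, and $S$ carries the $\mathbf{16}$. Choose the Cartan generators

$$(X_1,\dots,X_5):=(\Gamma_1\Gamma_3,\ \Gamma_2\Gamma_6,\ \Gamma_4\Gamma_5,\ \Gamma_8\Gamma_9,\ \Gamma_{10}\Gamma_7).$$

The space $S$ has an orthonormal basis $\xi_w$ with $X_k\xi_w=iw_k\xi_w$, where $w_k=\pm1$ and $\prod_k w_k=1$. The charges of [1], [2] are

$$B-L=\tfrac13(w_1+w_2+w_3),\qquad Y=\tfrac12(B-L)-\tfrac14(w_4+w_5).$$

Up to permutations on each side of the semicolon, the weights are as follows.

| Multiplet | $w$ | $Y$ |
|---|---|---|
| $\nu^c$ | $(+++;++)$ | $0$ |
| $e^c$ | $(+++;--)$ | $1$ |
| $Q$ | $(++-;+-)$ | $1/6$ |
| $u^c$ | $(+--;++)$ | $-2/3$ |
| $d^c$ | $(+--;--)$ | $1/3$ |
| $l$ | $(---;+-)$ | $-1/2$ |

Suppose that a real-linear map on $\mathbb A$ commutes with $iY$. The six values of $Y^2$ are distinct, so the map preserves each multiplet. On the five charged multiplets it commutes with $i$, and hence with $i(B-L)$. Therefore:

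*A map preserving hypercharge breaks $B-L$ if and only if it fails to be complex-linear on the sterile neutrino.*

This excludes everything built from left and right multiplications.

Involutions of $so(10)$ do no better. Every automorphism of $so(10)$ is conjugation by an element of $O(10)$. On the vector $\mathbb R^{10}=\mathbb R^6\oplus\mathbb R^4$, the operator $Y^2$ has eigenvalues $1/9$ and $1/4$. An element commuting with $iY$ therefore preserves $\mathbb R^6$. It then commutes with the restriction of $iY$ to $\mathbb R^6$, which is proportional to $i(B-L)$.

An antilinear part is thus necessary. Such a part anticommutes with the boost generators. These generators are symmetric maps, so $\mathrm{Re}(\Psi,J_{\rm odd}\Psi')$ is a Lorentz-invariant skew form, that is, a fermion mass term. Accordingly, we treat the components (2) of $J$ as Lorentz scalars.

### 2.3. Filling a complex structure

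For a unit vector $\xi\in S$, let $P_\xi$ project onto the quaternionic line $\xi\mathbb H$. Define $K_\xi(\xi q):=\xi\epsilon_1q$ for $q\in\mathbb H$, with $K_\xi=0$ on the orthogonal complement. Then $K_\xi$ is skew and antilinear, and

$$K_\xi^2=-P_\xi,\qquad K_{z\xi}=z^2K_\xi,\qquad gK_\xi g^{-1}=K_{g\xi}\tag{4}$$

for phases $z$ and $g\in Spin(10)$.

Now write $J=i(2\rho-1)+J_{\rm odd}$. The hermitian operator $\rho$ is determined by its restriction to $S$, where we take its traces. The odd and even parts of $J^2=-1$ read

$$[\rho,J_{\rm odd}]=0,\qquad J_{\rm odd}^TJ_{\rm odd}=4\rho(1-\rho).$$

Thus each eigenvalue $n$ of $\rho$ lies in $[0,1]$, and $J_{\rm odd}$ vanishes where $n=0$ or $1$. On any other eigenspace,

$$\xi\mapsto-\frac{(J_{\rm odd}\,\xi)\,\epsilon_1}{2\sqrt{n(1-n)}}$$

is an antiunitary involution, and so fixes an orthonormal basis. It follows that every $J\in\mathcal J$ takes the form

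$$J=\sum_{k=1}^{16}\Big[(2n_k-1)\,iP_{\xi_k}+2\sqrt{n_k(1-n_k)}\,K_{\xi_k}\Big]\tag{5}$$

for an orthonormal basis $\xi_k$ of $S$. Conversely, every such expression lies in $\mathcal J$.

This is the spin-singlet case of the Bloch-Messiah normal form, [14]. We call the $n_k$ *occupations*, and $N:=\mathrm{tr}\,\rho$ the *filling*.

When $\rho$ is diagonal in the weight basis, it commutes with the $X_k$. The bivector part of $J$ then lies in their span, and taking traces gives

$$J^{(2)}=\tfrac18\sum_{w,k}n_w\,w_kX_k.\tag{6}$$

### 2.4. Null frames

Define the equivariant complex-bilinear map $\gamma:S\times S\to\mathbb C^{10}$ by

$$\gamma_I(\xi,\xi'):=\tfrac1{\sqrt2}(\Gamma_I\xi,\ \xi'\epsilon_1).$$

It is symmetric, because $(\Gamma_I\Psi,\Psi')=-(\Gamma_I\Psi',\Psi)$ and $R_{\epsilon_1}$ is antihermitian.

Each of the two $\Gamma_I$ in $X_k$ preserves $w_k$ and reverses the other four signs. This gives a simple rule:

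*$\gamma(\xi_w,\xi_{w'})$ vanishes unless $w$ and $w'$ agree in exactly one slot. If that slot is $k$, it is a unit vector in the $k$-th coordinate plane.*

We use one classical fact, [15], [8]. The unit solutions of $\gamma(\xi,\xi)=0$, known as pure spinors, form a single $Spin(10)$ orbit with stabilizer $SU(5)$.

Write $\xi_\nu$ and $\xi_e$ for the weight vectors of $\nu^c$ and $e^c$. Under the $SU(5)$ fixing $\xi_\nu$, we have $S=(\Lambda^0\oplus\Lambda^2\oplus\Lambda^4)\,\mathbb C^5$, where the degree counts minus signs.

Call an orthonormal frame *null* if $\gamma$ vanishes on its span. We claim that *$Spin(10)$ is transitive on null frames of each length $1$, $2$ and $3$.*

First, move $\xi_1$ to $\xi_\nu$. By the rule above, $\gamma(\xi_\nu,\cdot)$ has kernel $\Lambda^0\oplus\Lambda^2$, so $\xi_2\in\Lambda^2$. The normal form of a skew matrix under $SU(5)$ brings $\xi_2$ to

$$p\,\xi_{(+++;--)}+q\,\xi_{(+--;++)},\qquad p\ge q\ge0.$$

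Since $|\gamma(\xi_2,\xi_2)|=2pq$ must vanish, $\xi_2=\xi_e$.

The remaining group is $SU(3)\times SU(2)$. Orthogonality and the rule now force $\xi_3\in Q=\mathbb C^3\otimes\mathbb C^2$. A singular value decomposition brings it to $p\,\xi_{(++-;+-)}+q\,\xi_{(+-+;-+)}$. Again $2pq=0$, which proves the claim.

### 2.5. Cascade of groups

For $0<t<1$, fill $e^c$ completely and give $\nu^c$ occupation $t$:

$$\boxed{J_t:=-i+2iP_e+2t\,iP_\nu+2\sqrt{t(1-t)}\,K_\nu.}\tag{7}$$

In division algebraic terms,

$$P_{e},\,P_\nu=\tfrac18(1-iL_{e_7})(1-iR_{e_7})(1\pm iL_{\epsilon_3}).$$

For a suitable phase of $\xi_\nu$, the map $K_\nu$ sends $q(1-ie_7)$ to $\epsilon_1q^*(1-ie_7)$, where $q\in(1-i\epsilon_3)(\mathbb C\otimes\mathbb H)$.

An element $g$ commutes with $J_t$ precisely when it commutes with $\rho=P_e+tP_\nu$ and with $K_\nu$. By (4), this means that

$$g\xi_\nu=\pm\xi_\nu,\qquad g\xi_e\in\mathbb C\xi_e.$$

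With the plus sign, these are Krasnov's conditions, [8]. They say that $g\in SU(5)$ preserves the plane in $\mathbb C^5$ defined by the decomposable bivector $\xi_e$. Hence:

*The symmetry of $J_t$ is exactly $G_{SM}\times\mathbb Z_2$, where $G_{SM}=S(U(3)\times U(2))$.*

The last stage of the cascade also needs only one complex structure. Take $t\neq\frac12$, and let $J'_t$ equal $J_t$ on the leptons and $\Gamma_7$ on the quarks. Its occupations are $1,t,0,\frac12$ on $e^c$, $\nu^c$, $l$ and the quarks. As these are distinct, its symmetry lies within $G_{SM}\times\mathbb Z_2$.

The remaining condition is that $g\Gamma_7g^{-1}-\Gamma_7$ annihilate the quarks. Non-zero Clifford vectors are invertible, so $g$ must fix $\Gamma_7$, a unit vector in the weak $\mathbb R^4=\mathbb C^2$. Its stabilizer in $G_{SM}$ is a group $G_{EM}\simeq U(3)$, generated by colour and by the electric charge generator $\frac16(X_1+X_2+X_3)-\frac12X_4$.

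The first two stages are those of [1], [7]. They follow from $L_{e_7}=\Gamma_1\cdots\Gamma_6$ and $R_{e_7}=\frac12(X_1+X_2+X_3-L_{e_7})$. Let $G_{PS}$ and $G_{LR}$ be the preimages in $Spin(10)$ of $SO(6)\times SO(4)$ and $U(3)\times SO(4)$. We then have:

| Complex structure | Exact symmetry | Model |
|---|---|---|
| $i$ | $Spin(10)$ | **Spin(10)** |
| $L_{e_7}$ | $G_{PS}$ | **Pati-Salam** |
| $R_{e_7}$ | $G_{LR}$ | **Left-Right** |
| $J_t$ | $G_{SM}\times\mathbb Z_2$ | **Standard model** |
| $J'_t$ | $G_{EM}\times\mathbb Z_2$ | **Colour and electromagnetism** |

## 3. The standard model as a ground state

### 3.1. Introduction to quadratic energies

Why should $J_t$ be preferred to any other point of $\mathcal J$?

An invariant linear energy depends only on $N$. Its extrema are $\pm i$, which break nothing. The first interesting degree is therefore two. This is also the degree of a Hartree-Fock-Bogoliubov energy with two-body interactions, [16].

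From (2), there is one linear invariant and there are seven quadratic ones. Grades $2,5,6,10$ supply one quadratic invariant each. Writing grades $1$ and $9$ as $x_I\Gamma_I$ and $iy_I\Gamma_I$, the other three are $|x|^2$, $|y|^2$ and $x\cdot y$. On $\mathcal J$, the identity $|J|^2=1$ eliminates the invariant of grade 5.

For the three even invariants, we may take $N^2$, $\mathrm{tr}\,\rho^2$ and

$$T:=\mathrm{tr}\big[\gamma\,(\rho\otimes\rho)\,\gamma^\dagger\big]=\sum_{k,k'}n_kn_{k'}\,|\gamma(\xi_k,\xi_{k'})|^2.\tag{8}$$

These are independent, since $T$ takes both values $0$ and $2$ on projectors of rank two.

Up to a constant, the general invariant energy of degree two is therefore

$$E=\lambda(N-N_0)^2+\alpha\,\mathrm{tr}\,\rho(1-\rho)+\beta\,T+C,\tag{9}$$

where $C=c_1|x|^2+c_2|y|^2+2c_3\,x\cdot y$. We have assumed only that $\lambda\neq0$, so as to absorb the linear term into $N_0$.

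### 3.2. Explicit minimization

Suppose that

$$\lambda>\alpha>0,\qquad\beta>0,\qquad C\text{ is positive semidefinite},\tag{10}$$

and set $r:=\alpha/2\lambda<\frac12$. We will show the following.

*For every $N_0\le3+r$, the global minima of $E$ on $\mathcal J$ form a single $Spin(10)$ orbit, given in Table 1. In particular, if*

$$1+r<N_0<2-r,\tag{11}$$

*then this is the orbit of $J_t$, with $t=(N_0-1-r)/(1-2r)$.*

**Table 1.** Ground states of the quadratic energy.

| Range of $N_0$ | Occupied states | Symmetry |
|---|---|---|
| $(-\infty,\,r]$ | none | $Spin(10)$ |
| $(r,\,1-r)$ | $\nu^c$ partly | $SU(5)\times\mathbb Z_2$, **Georgi-Glashow** |
| $[1-r,\,1+r]$ | $e^c$ | preimage of $U(5)$ |
| $(1+r,\,2-r)$ | $e^c$, and $\nu^c$ partly | $G_{SM}\times\mathbb Z_2$, **Standard model** |
| $[2-r,\,2+r]$ | $e^c,\ \nu^c$ | $G_{LR}$, **Left-Right** |
| $(2+r,\,3-r)$ | $u^c$, one colour only partly | locally $SU(2)^2\times U(1)^2$ |
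| $[3-r,\,3+r]$ | $u^c$ | preimage of $U(3)\times U(2)$, **Standard model + B-L** |

To begin, fix $N=m+t$, with $m$ an integer and $0\le t<1$. The function $\sum n_k(1-n_k)$ is strictly concave on the polytope $0\le n_k\le1$, $\sum n_k=N$, so its minima lie at vertices. Every vertex has occupations $(1,\dots,1,t,0,\dots,0)$ in some order. Since $T\ge0$ and $C\ge0$, we obtain

$$E\ \ge\ f(N):=\lambda(N-N_0)^2+\alpha\,t(1-t).\tag{12}$$

Equality requires these occupations, and also $T=0$. By (8), the latter says that the occupied $\xi_k$ form a null frame.

These two conditions are also sufficient. Indeed, the components of $K_\xi$ along $\Gamma_I$ and $i\Gamma_I$ are proportional to the real and imaginary parts of $\gamma_I(\xi,\xi)$. A null frame therefore gives $x=y=0$, and so $C=0$.

Next, $f$ is strictly convex. Between integers $f''=2(\lambda-\alpha)>0$, and at each integer $f'$ jumps upward by $2\alpha$. Its unique minimum on $[0,16]$ is $N_*=0$ if $N_0\le r$. For the other values of $N_0$ under consideration, it is

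$$N_*=\begin{cases}m,&|N_0-m|\le r,\\[4pt] m+\dfrac{N_0-m-r}{1-2r},&m+r<N_0<m+1-r.\end{cases}\tag{13}$$

Since $N_*\le3$, at most three states are occupied. By Section 2.4, null frames of the required length exist and form one orbit. Thus (12) is saturated at $N_*$, and by (5) the minima form one orbit.

It remains to identify the symmetries. Rows two and three fix a pure spinor up to sign and up to phase, respectively. Row four was treated in Section 2.5.

In rows five and seven, equation (6) gives

$$8J^{(2)}=2(X_1+X_2+X_3),\qquad 8J^{(2)}=-(X_1+X_2+X_3)+3(X_4+X_5).$$

The centralizers of these bivectors in $SO(10)$ are $U(3)\times SO(4)$ and $U(3)\times U(2)$. In each case the occupied space is the top eigenspace of $-iJ^{(2)}$ on $S$. The entire preimage of the centralizer therefore preserves $J$.

Finally, row six is the subgroup of row seven fixing one vector of $u^c$ up to sign. This completes Table 1.

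As an example, $\alpha=\beta=1$, $\lambda=2$, $N_0=\frac32$ and $C=0$ give the ground state $-i+2iP_e+iP_\nu+K_\nu$.

Two comments are worth making. First, *every inequality in (10) and (11), other than the condition on $C$, is necessary.* Suppose that the minima are exactly the orbit of some $J_t$, and compare with the following competitors, all of which have $x=y=0$.

- Equalizing the two occupations changes $E$ by $\alpha(1-t)^2/2$, so $\alpha>0$.
- Replacing $\xi_\nu$ by a weight vector of $u^c$ changes $E$ by $2\beta t$, so $\beta>0$.
- Varying $t$ must give a strict interior minimum of $f(1+t)$, which forces $\lambda>\alpha$ and (11).

Secondly, the ground state itself decides which $su(2)$ survives. In the Left-Right phase, the occupied plane is a doublet of one $su(2)$ and is fixed by the other. As $N_0$ drops below $2-r$, one state in this plane begins to empty. This breaks the first $su(2)$, together with $B-L$, down to hypercharge. No chiral projector appears in (9).

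### 3.3. Absence of flat directions

Call a set of minima *non-degenerate* if it is a compact submanifold with positive definite Hessian in its normal directions. We now show that *the standard model orbit is non-degenerate, as is the Left-Right orbit when $|N_0-2|<r$.*

Write $E=E_0+\beta T+C$. Each term is minimized at the ground state. A null vector of the total Hessian is therefore null for each term.

The function $E_0$ is $U(16)$-invariant, and its minima form one $U(16)$ orbit, $Z$. Put $n_k=\sin^2\theta_k$, so that (5) depends smoothly on the $\theta_k$. At the minimum,

$$\partial E_0/\partial n_k=2\lambda(N_*-N_0)+\alpha(1-2n_k)$$

is strictly positive for empty states and strictly negative for full ones. For a partly filled state it vanishes, and the second derivative is $2(\lambda-\alpha)>0$. At most one $dn_k/d\theta_k$ is non-zero, so the Hessian in $\theta$ is diagonal and positive definite.

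It follows that near $Z$, the difference $E_0-\min E_0$ is at least a positive multiple of the squared distance to $Z$. Null vectors must then be tangent to $Z$.

Such a vector comes from a variation $(\dot\xi_e,\dot\xi_\nu)$ of the occupied frame. It is null for $T$ only if

$$\gamma(\xi_\nu,\dot\xi_\nu)=0,\qquad\gamma(\xi_e,\dot\xi_e)=0,\qquad\gamma(\xi_e,\dot\xi_\nu)+\gamma(\xi_\nu,\dot\xi_e)=0.$$

Modulo the occupied plane, the first two equations give $\dot\xi_\nu\in Q\oplus u^c$ and $\dot\xi_e\in Q\oplus d^c$. The third imposes at least three complex conditions, since $\gamma(\xi_e,\cdot)$ is injective on $u^c$. At most $2(9+9-3)=30$ real directions remain.

Variations within the plane form $u(2)$. In the Left-Right phase they do not move $J$. In the standard model phase they add at most three directions, because the phase of $\xi_e$ does not move $J$.

The totals are $30=45-15$ and $33=45-12$. These are the dimensions of the two gauge orbits, so there are no other null vectors.

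## 4. Higgs fields and vacua

### 4.1. Introduction to perturbed minima

We will need a standard stability argument; see [17] for background. Let a compact group $G$ act orthogonally on a vector space. Let $U_0$ and $U_1$ be invariant polynomials of degree at most four, and suppose that:

- the quartic part of $U_0$ is positive definite;
- the minima of $U_0$ form a non-degenerate set $Z$;
- the minima of $U_1|_Z$ form a non-degenerate finite union of orbits $Gp_j$.

*Then for small $s>0$, the global minima of $U_0+sU_1$ are non-degenerate. They consist of some of the orbits $Gp_j(s)$, where $p_j(s)\to p_j$ as $s\to0$, and $p_j(s)$ has the same stabilizer as $p_j$. These stabilizers survive any further sufficiently small invariant change of coefficients.*

To see this, note that the quartic part confines all minima to a fixed compact set. They therefore approach $Z$ as $s\to0$. On each small disc normal to $Z$, the potential is strictly convex. The implicit function theorem gives a unique minimum there, smooth in $s$ and in the base point $z$. Its value is $\min U_0+s\,u_s(z)$, where $u_s$ is smooth and invariant, and $u_0=U_1|_Z$.

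The minima of $u_s$ in turn approach the orbits $Gp_j$. We repeat the argument on discs normal to these orbits within $Z$.

At both steps, uniqueness shows that the stabilizer of the base point fixes the minimum in its disc. Conversely, an element fixing that minimum fixes the base point, because the normal projection is equivariant.

The full Hessian is positive along the first discs, and its Schur complement is $s$ times the Hessian of $u_s$. This gives non-degeneracy. Applying the disc argument once more, about the new orbits and with all coefficients as parameters, gives the last assertion.

### 4.2. A potential for the cascade

We now drop the constraint $J^2=-1$ and work with unconstrained scalar fields. Take a 6-vector $F\in\mathbf{210}$, a field $\Phi\in sp(16)$, and a real vector $h\in\mathbf{10}$. The four weak components of $h$ form the bidoublet that [1] identifies as a triality Higgs.

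Let $M$ be the skew $10\times10$ matrix of the bivector part of $\Phi$. Let $\Pi_{II'}:=\langle\iota_IF,\iota_{I'}F\rangle$, where $\iota_I$ is contraction with the $I$-th basis vector. Extend $E$ to $sp(16)$ by formula (9), defining $\rho$ through $\Phi_{\rm even}=i(2\rho-1)$.

With each field measured in units of its own mass scale, set $V=V_1+V_2+V_3+\eta W$, where

$$\begin{aligned}
V_1&=(|F|^2-\sigma_1)^2+\mathrm{tr}\big[\Pi\,(|F|^2-\Pi)\big],\\
V_2&=|\Phi^2+\sigma_2|^2+\kappa\,E(\Phi),\\
V_3&=(|h|^2-\sigma_3)^2,\\
W&=|Mh|^2-\mathrm{tr}(M^TM\,\Pi).
\end{aligned}\tag{14}$$

The signs $\sigma_k=\pm1$ set the signs of mass terms. This potential is $Spin(10)$-invariant and has degree four.

*Fix couplings obeying (10), and a row of Table 2. For sufficiently small $\kappa>0$, and then sufficiently small $\eta>0$, every global minimum of $V$ has the listed stabilizer, up to conjugacy. The same holds on a neighbourhood of $V$ among all invariant renormalizable potentials for these fields.*

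**Table 2.** The cascade as a sequence of vacua. The third column gives the limit as $\eta\to0$ and then $\kappa\to0$. Here $J_1$ denotes (7) at $t=1$.

| $(\sigma_1,\sigma_2,\sigma_3)$ | $N_0$ | $(F,\Phi,h)$ | Stabilizer |
|---|---|---|---|
| $(-,-,-)$ | any | $(0,0,0)$ | $Spin(10)$ |
| $(+,-,-)$ | any | $(L_{e_7},0,0)$ | $G_{PS}$ |
| $(+,+,-)$ | $(2-r,\,2+r)$ | $(\pm L_{e_7},J_1,0)$ | $G_{LR}$ |
| $(+,+,-)$ | $(1+r,\,2-r)$ | $(\pm L_{e_7},J_t,0)$ | $G_{SM}\times\mathbb Z_2$ |
| $(+,+,+)$ | $(1+r,\,2-r)$ | $(\pm L_{e_7},J_t,\Gamma_7)$ | $G_{EM}\times\mathbb Z_2$ |

Every non-zero entry in the third column is a complex structure on the whole of $\mathbb A$.

### 4.3. Explicit demonstration

We first minimize $V_1$, $V_2$ and $V_3$ separately.

For $V_1$, contraction with a unit vector cannot increase the norm, so $0\le\Pi\le|F|^2$. Also, $\mathrm{tr}\,\Pi=6|F|^2$. When $\sigma_1=1$, it follows that $V_1$ vanishes exactly when $|F|=1$ and $\Pi$ is a projector of rank six. This says that $F$ is the volume element of an oriented 6-plane.

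A normal displacement from $\Gamma_1\cdots\Gamma_6$ has the form $z\,\Gamma_1\cdots\Gamma_6+\sum_{k\ge2}\varphi_k$, where $\varphi_k$ has $k$ indices outside $\{1,\dots,6\}$. The $\varphi_k$ produce no cross terms with $\Gamma_1\cdots\Gamma_6$ in $\Pi$. To second order,

$$V_1=4z^2+\sum_{k\ge2}\big(12-2(6-k)\big)|\varphi_k|^2=4z^2+\sum_{k\ge2}2k\,|\varphi_k|^2,$$

so these minima are non-degenerate. When $\sigma_1=-1$, the unique minimum is $F=0$, and it is non-degenerate.

Likewise, $V_3$ has non-degenerate minima on the unit sphere or at the origin, according to the sign $\sigma_3$.

For $V_2$, the function $|\Phi^2+1|^2$ vanishes exactly on $\mathcal J$. Its Hessian at $J$ vanishes on $\dot\Phi$ only if $J\dot\Phi+\dot\Phi J=0$. In that case $J\dot\Phi$ is skew and $\dot\Phi=\frac12[J\dot\Phi,J]$, so $\dot\Phi$ is tangent to $\mathcal J$. Hence $\mathcal J$ is non-degenerate.

Sections 3.3 and 4.1 now show that for small $\kappa$, the minima of $V_2$ form one non-degenerate orbit. Its stabilizer is $G_{LR}$ or $G_{SM}\times\mathbb Z_2$, according to $N_0$. In particular, *$V_2$ alone, with a single quartic coupling, breaks $Spin(10)$ to the standard model.*

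When $\sigma_2=-1$, we have instead $|\Phi^2-1|^2=1+2|\Phi|^2+|\Phi^2|^2$. Section 4.1 then gives a unique $Spin(10)$-invariant minimum, at which $M=0$.

Finally, apply Section 4.1 with $U_0=V_1+V_2+V_3$ and $U_1=W$. The set $Z$ is the product of the three sets just found. In the first two rows of Table 2, $Z$ is a single orbit, and we are done.

In the other rows, use the gauge freedom to fix $\Phi$. By its symmetry, $M^TM$ equals a scalar $m_c^2$ on the colour $\mathbb R^6$ and a scalar $m_w^2$ on the weak $\mathbb R^4$. Equation (6) gives

$$8J_t^{(2)}=(1+t)(X_1+X_2+X_3)-(1-t)(X_4+X_5),$$

so $m_c^2>m_w^2$ for small $\kappa$. Writing $\Pi_c$ for the colour projector, we find on $Z$ that

$$W=\text{const}+(m_c^2-m_w^2)\Big(|\Pi_ch|^2+\mathrm{tr}\big[(1-\Pi_c)\Pi\big]\Big).\tag{15}$$

The trace is the sum of the squared sines of the principal angles between the plane of $F$ and the colour plane. It has non-degenerate minima at $F=\pm L_{e_7}$. Both are fixed by $G_{LR}$, and hence by $G_{SM}\times\mathbb Z_2$.

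For $|h|=1$, the term $|\Pi_ch|^2$ has non-degenerate minima along the unit sphere of the weak $\mathbb R^4$. The group $G_{SM}$ is transitive on this sphere, so we may take $h=\Gamma_7$, with stabilizer $G_{EM}$.

The hypotheses of Section 4.1 therefore hold in every row, and Table 2 follows.

## 5. Conclusion

The cascade of [1] has been strengthened in three ways.

(1) Each of its stages, with the residual $B-L$ removed, is the exact symmetry of one complex structure on $\mathbb A$. Removing $B-L$ requires an antilinear action on the sterile neutrino, which has the form of a Majorana mass.

(2) The standard model structure is the ground state of the general quadratic energy throughout the region (10), (11). Purity of the two spinors, their alignment, the $3+2$ splitting and the surviving $su(2)$ all follow from minimization.

(3) The entire cascade occurs at global minima of renormalizable potentials, on open sets of couplings. This answers the question of Furey and Hughes in the affirmative.

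## 6. Towards a realistic model

These results concern classical potentials. The group $Spin(10)$ and its chiral $\mathbf{16}$ remain inputs, and nothing here explains why the couplings should lie in the region (10), (11). The quadratic problem is solved with explicit bounds, whereas the smallness required of $\kappa$ and $\eta$ is not quantified. The hierarchy of scales must be tuned as usual. We have not examined radiative corrections, coupling unification or fermion masses.

Three generations would replace $\mathcal J$ by $Sp(48)/U(48)$. The normal form (5) carries over unchanged, while the quadratic energy acquires flavour couplings. Whether its ground states distinguish the generations in a realistic way is an open question.
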